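\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On the Convergence Time of the Hegselmann-Krause System\\ in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hegselmann-Krause system, each of $n$ points in $\R^d$ is repeatedly replaced by the centroid of the points at distance at most $1$ from it. We prove that for every fixed $d$, the system comes to rest within $O(n^{24/7})$ steps. For $d\ge2$, the best published bound was Martinsson's $O(n^4)$. We also show that the communication graph is connected during at most $O(n^3)$ of these steps, which is optimal.
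\end{abstract}

\section{Introduction}

The Hegselmann-Krause system (HK system for short) is a standard model of opinion formation \cite{HK02,Krause00}. Opinions are points of $\R^d$, and in each round every agent adopts the average of the opinions within unit distance of its own. The positions determine the communication graph, and the graph determines the next positions. Because of this coupling, it is hard to say how long the agents can keep moving.

Chazelle \cite{Chazelle11} bounded the convergence time by $n^{O(n)}$. Bhattacharyya, Braverman, Chazelle and Nguyen \cite{BBCN13} gave the first polynomial bound in all dimensions, $O(n^{10}d^2)$. It was lowered to $O(n^8)$ by Etesami and Ba\c{s}ar \cite{EB15} and to $O(n^4)$ by Martinsson \cite{Martinsson16}. On the line, the time is $O(n^3)$ \cite{BBCN13,MT13}. Ye and Goel \cite{YG26}, improving on Wedin and Hegarty \cite{WH15}, recently found a matching example, and they conjecture that the cubic bound holds in higher dimensions too.

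We prove two results toward this conjecture. The main one, Theorem~\ref{thm:main}, bounds the convergence time by $O(n^{24/7})=O(n^{3.429})$ in every fixed dimension, with no assumption on the initial positions. The other, Theorem~\ref{thm:conn}, gives the cubic bound for the number of steps at which the graph is connected. We do not settle the conjecture itself.

In the slow examples of \cite{WH15,YG26}, a heavy cluster is towed by a light chain, through an agent that sits very close to the cluster. We show that, roughly speaking, all slow motion is of this kind, and that one set of heavy clusters cannot be towed for very long. A long run must therefore hook and release heavy clusters many times. The heart of the proof is a lower bound on the energy that this consumes.

Several tools are borrowed. The energy and its monotonicity come from \cite{RMF08}, and the use of its active part comes from \cite{Martinsson16}. Convex test functions have been applied to averaging systems in \cite{EBNT13,TN14}. Our two global estimates are modeled on the virial and interaction Morawetz inequalities for dispersive equations (see \cite{CKSTT04}). We also use an inequality of Serre \cite{Serre18}, who applied such inequalities to tensors carried by a graph in his work on hard spheres \cite{Serre20}.

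\section{Preliminaries}

Fix $d\ge2$; this covers the line as a special case. We write $X\lesssim Y$ or $X=O(Y)$ if $X\le cY$ for a constant $c$ that depends only on $d$, and we assume that $n$ is large in terms of $d$.

Agent $i\in[n]$ has position $\x_i(t)\in\R^d$ at time $t$. Its {\em neighborhood} is $\N_i(t)=\{j:\|\x_i(t)-\x_j(t)\|\le1\}$, where the norm is Euclidean, and
\[
\x_i(t+1)=\frac1{|\N_i(t)|}\sum_{j\in\N_i(t)}\x_j(t).
\]
The system has {\em converged} at time $t$ if $\x_i(t+1)=\x_i(t)$ for all $i$. {\em Step $t$} leads from time $t$ to time $t+1$. Within a step we drop the time, mark values at time $t+1$ by a prime, and put
\[
k_i=|\N_i|,\qquad \vv_i=\x_i'-\x_i,\qquad \e_{ij}=\x_j-\x_i .
\]
Thus $k_i\vv_i=\sum_{j\in\N_i}\e_{ij}$ and $\|\vv_i\|\le1$. A sum over $i\sim j$ runs over ordered pairs of neighbors, including $i=j$.

A {\em cluster} is the set of all agents at one position. Its {\em weight} is its size, and its {\em inertia} is the square of its weight. We write $w_i$ for the weight of the cluster of $i$. Clusters of weight at most $m$ have total inertia at most $nm$. A step is {\em merging} if two clusters move to the same position. Clusters never split, so fewer than $n$ steps are merging. An agent, or its cluster, is {\em active} if it has a neighbor in another cluster. Only active agents move.

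To each agent we attach the numbers
\begin{gather*}
u_i=\sum_{j\in\N_i}\bigl(1-\|\e_{ij}\|^2\bigr),\qquad
s_i=\sum_{j\in\N_i}\|\x_j-\x_i'\|^2,\\
\kappa_i=k_i\|\vv_i\|^2+\bigl|\{j\notin\N_i:\|\e_{ij}'\|\le\tfrac12\}\bigr|.
\end{gather*}
Note that $w_i\le u_i\le k_i$. We follow five totals:
\[
H_t=\sum_iu_i,\qquad S_t=\sum_is_i,\qquad K_t=\sum_i\kappa_i,\qquad
F_t=\sum_ik_i\|\vv_i\|,\qquad V_t=\sum_{i\text{ active}}w_i .
\]
Here $n^2-H_t$ is the energy of \cite{RMF08}. One may think of $S_t$ as the stretch of the edges, $K_t$ as the dissipation, and $F_t$ as the total force. The number $V_t$ is the total inertia of the active clusters.

Partition $\R^d$ into cubes of diameter $1/2$, called {\em cells}. A ball of radius $O(1)$ meets $O(1)$ cells. This lets us weight the usual energy inequality by the degrees.

\begin{proposition}\label{prop:energy}
At every step, $K_t\lesssim H_{t+1}-H_t$ and $\sum_ik_i\lesssim H_t$. In particular, $H_t$ is non-decreasing and $\sum_tK_t\lesssim n^2$. Moreover,
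\begin{equation}\label{eq:edges}
\sum_{i\sim j}\|\e_{ij}'\|^2\le\sum_{i\sim j}\|\e_{ij}\|^2\le S_t+K_t .
\end{equation}
\end{proposition}
\begin{proof}
Expanding $\e_{ij}'=\e_{ij}+\vv_j-\vv_i$ gives the identity of \cite{RMF08}:
\[
\sum_{i\sim j}\bigl(\|\e_{ij}\|^2-\|\e_{ij}'\|^2\bigr)
=4\sum_ik_i\|\vv_i\|^2-\sum_{i\sim j}\|\vv_i-\vv_j\|^2
=\sum_{i\sim j}\|\vv_i+\vv_j\|^2=:\Delta .
\]
Together with $\sum_{j\in\N_i}\|\e_{ij}\|^2=s_i+k_i\|\vv_i\|^2$, this proves \eqref{eq:edges}. The pairs $i\sim j$ contribute at least $\Delta$ to $H_{t+1}-H_t$, and each pair counted in the second term of $\kappa_i$ contributes at least $3/4$ more.

Identify a cell $Q$ with the set of agents in it. We have $\sum_{i,j\in Q}\|\vv_i+\vv_j\|^2\ge2|Q|\sum_{j\in Q}\|\vv_j\|^2$. Let $Q_i$ be a cell containing the most neighbors of $i$, so that $k_i\lesssim|Q_i\cap\N_i|$. Then
\[
k_i\|\vv_i\|^2\lesssim\sum_{j\in\N_i}\|\vv_i+\vv_j\|^2+\sum_{j\in Q_i}\|\vv_j\|^2 .
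\]
The agents $i$ with $Q_i=Q$ lie in $O(1)$ cells, and the cell of such an agent holds at most $k_i\lesssim|Q|$ agents. So there are $O(|Q|)$ of them. Summing over $i$ gives $\sum_ik_i\|\vv_i\|^2\lesssim\Delta$, and also $\sum_ik_i\lesssim\sum_Q|Q|^2\lesssim H_t$.
\end{proof}

For a function $\psi$ on $\R^d$, let
\[
J_t(\psi)=\sum_ik_i\bigl(\psi(\x_i)-\psi(\x_i')\bigr)
=\sum_i\sum_{j\in\N_i}\bigl(\psi(\x_j)-\psi(\x_i')\bigr).
\]
Since $\x_i'$ is the centroid of $\N_i$, the $i$-th inner sum lies between $\lambda s_i/2$ and $\lambda's_i/2$ whenever the Hessian of $\psi$ has its eigenvalues in $[\lambda,\lambda']$ on the unit ball around $\x_i$. For $\rho\ge1$, put $\psi_\rho(\x)=\sqrt{\rho^2+\|\x\|^2}$ and $J_t^\rho(\p)=J_t(\psi_\rho(\cdot-\p))$. The function $\psi_\rho$ is $1$-Lipschitz, and its Hessian has eigenvalues in $[\rho^2/\psi_\rho^3,\,1/\rho]$. Hence, for any radius $R=O(\rho)$,
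\begin{equation}\label{eq:J}
\frac1\rho\sum_{i:\|\x_i-\p\|\le R}s_i\ \lesssim\ J_t^\rho(\p)\ \le\ \min\Bigl\{F_t,\frac{S_t}{\rho}\Bigr\}.
\end{equation}

Call agent $i$ {\em taut} if it has two neighbors that are not neighbors of each other. Then $s_i\ge1/2$. Every interior vertex of a shortest path in the communication graph is taut.

\begin{proposition}\label{prop:taut}
The following hold at every non-merging step.
\begin{itemize}
\item[(a)] Of two neighbors in different clusters, at least one is taut. A ball of radius $3$ contains $O(F_t)$ taut agents.
\item[(b)] If agent $l$ is active, then $J_t^1(\x_l)\gtrsim1$, $F_t\gtrsim1$ and $S_t\ge1/2$.
\item[(c)] $\sum_i(k_i-w_i)\lesssim nF_t$.
\item[(d)] $F_t\lesssim\sqrt{V_tK_t}+nK_t$.
\item[(e)] An active cluster with no other cluster within distance $1/100$ has weight $O(F_t)$.
\end{itemize}
\end{proposition}
\begin{proof}
Neighbors $i,j$ in different clusters have different neighborhoods, or they would merge. If, say, $\N_i\setminus\N_j$ is nonempty, then $i$ is taut. The rest of (a) and all of (b) now follow from \eqref{eq:J}. The sum in (c) counts ordered pairs of neighbors in different clusters. Each such pair contains a taut agent, and each agent has $O(F_t)$ taut neighbors. For (d), Cauchy-Schwarz and (c) give $F_t^2\le K_t\sum_{i\text{ active}}k_i\lesssim K_t(V_t+nF_t)$. In (e), every agent of the cluster has $s_i\gtrsim1$, and \eqref{eq:J} applies.
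\end{proof}

\section{Convergence of Connected Systems}

\begin{theorem}\label{thm:conn}
Before convergence, there are $O(n^3)$ steps at which the communication graph is connected.
\end{theorem}

The chain of Ye and Goel \cite{YG26} stays connected for $\Omega(n^3)$ steps, so this is tight. If the degrees never changed, $\sum_tJ_t(\psi)$ would telescope. The next lemma shows that it almost does when the degrees are replaced by the numbers $u_i$.

\begin{lemma}\label{lem:transport}
Suppose that on the convex hull of the positions, $\phi$ is $L$-Lipschitz and $0\le\phi\le M$. Then
\[
J_t(-\phi)\le\sum_iu_i'\phi(\x_i')-\sum_iu_i\phi(\x_i)+5L\sqrt{(S_t+K_t)K_t}+4MK_t .
\]
\end{lemma}
\begin{proof}
Write $\phi_i=\phi(\x_i)$, $\phi_i'=\phi(\x_i')$ and $Y=\sqrt{(S_t+K_t)K_t}$. Since $u_i'\ge k_i-\sum_{j\in\N_i}\|\e_{ij}'\|^2$,
\[
\sum_i(u_i'\phi_i'-u_i\phi_i)\ge J_t(-\phi)
-\sum_{i\sim j}\|\e_{ij}'\|^2(\phi_i'-\phi_i)
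-\sum_{i\sim j}\phi_i\bigl(\|\e_{ij}'\|^2-\|\e_{ij}\|^2\bigr).
\]
As $\|\e_{ij}'\|\le3$ for $i\sim j$, the first sum on the right is at most $3LY$ by Cauchy-Schwarz and \eqref{eq:edges}. In the second, expand the square and exchange $i$ and $j$ in the term $\phi_i\,\e_{ij}\cdot\vv_j$. The sum becomes
\[
-4\sum_i\phi_ik_i\|\vv_i\|^2-2\sum_{i\sim j}(\phi_j-\phi_i)\,\e_{ij}\cdot\vv_i+\sum_{i\sim j}\phi_i\|\vv_j-\vv_i\|^2\le2LY+4MK_t .\qedhere
\]
\end{proof}

We deduce two global estimates. The second, needed only in the next section, concerns
\[
G_t^\rho=\sum_lu_l\,J_t^\rho(\x_l)\ge0 .
\]

\begin{lemma}\label{lem:budget}
If the initial positions have diameter at most $D$, where $D\ge1$, then
\[
\sum_tS_t\lesssim n^2D^2\qquad\text{and}\qquad\sum_tG_t^\rho\lesssim n^4D\quad\text{for every }\rho\ge1 .
\]
\end{lemma}
\begin{proof}
The agents never leave their initial convex hull. Place the origin in it and take $\phi(\x)=D^2-\|\x\|^2$, for which $J_t(-\phi)=S_t$. Let $\Sigma$ be the sum of $S_t$ over a finite initial range of steps. Lemma~\ref{lem:transport} and Proposition~\ref{prop:energy} give $\Sigma\lesssim n^2D^2+nD\sqrt{\Sigma+n^2}$. This proves the first estimate, and with it
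\begin{equation}\label{eq:mixed}
\sum_t\sqrt{(S_t+K_t)K_t}\lesssim n^2D .
\end{equation}

Next, let
\[
\phi_t(\x)=\sum_lu_l(t)\bigl(D+\rho-\psi_\rho(\x-\x_l(t))\bigr),\qquad
\Psi(t,t')=\sum_iu_i(t')\,\phi_t(\x_i(t')).
\]
On the hull, $\phi_t$ is concave and $n^2$-Lipschitz, with values in $[0,n^2D]$. The function $\Psi$ is symmetric, with values in $[0,n^4D]$. Apply Lemma~\ref{lem:transport} at step $t$ to both $\phi_t$ and $\phi_{t+1}$, and add. Since $J_t(-\phi_t)=G_t^\rho$ and $J_t(-\phi_{t+1})\ge0$, we get
\[
G_t^\rho\le\Psi(t+1,t+1)-\Psi(t,t)+10n^2\sqrt{(S_t+K_t)K_t}+8n^2DK_t .
\]
Now sum over $t$ and use \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The diameter of the positions never increases, and once it is at most $1$, all agents meet in one step. Let $D\ge2$ be a power of two. Suppose the graph is connected and the diameter lies in $(D/2,D]$. A shortest path between two farthest agents then has at least $D/2$ interior vertices, so $S_t\ge D/4$. By Lemma~\ref{lem:budget}, applied from the first such step, there are $O(n^2D)$ such steps. Connectivity forces $D\le2n$, and we sum over $D$.
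\end{proof}

\section{Convergence in Fixed Dimension}

We now treat the general case. We first bound from below the cost of hooking or releasing one cluster. We then use this to limit the length of any time interval that spends little of the three global budgets.

\subsection{Hooking and releasing a cluster}

Define the {\em bending} at agent $i$ by
\[
\beta_i=\sum_{j,l\in\N_i}\bigl(\|\e_{ij}\|^2\|\e_{il}\|^2-(\e_{ij}\cdot\e_{il})^2\bigr).
\]
It vanishes when the neighbors of $i$ are collinear. We control it with the following special case of Serre's inequality, in which the divergence is taken row by row.

\begin{theorem}[\cite{Serre18}, Theorem 2.3]\label{thm:serre}
If $\sigma$ is a smooth, compactly supported field of symmetric positive semidefinite $2\times2$ matrices on $\R^2$, then $\int\det\sigma\le\frac1{4\pi}\left(\int\|\Div\sigma\|\right)^2$.
\end{theorem}

\begin{lemma}\label{lem:bend}
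At every step, $\sum_i\beta_i\lesssim F_t^2$.
\end{lemma}
\begin{proof}
Let a bar denote projection onto a coordinate plane. Fix a smooth, compactly supported $\chi\ge0$ that equals $1$ on the disk of radius $2$ about the origin, and set
\[
\sigma(\y)=\sum_{i\sim j}\bar\e_{ij}\bar\e_{ij}^{\,T}\int_0^1\chi(\y-\bar\x_i-\lambda\bar\e_{ij})\,d\lambda .
\]
Then
\[
\Div\sigma(\y)=\sum_{i\sim j}\bar\e_{ij}\bigl(\chi(\y-\bar\x_i)-\chi(\y-\bar\x_j)\bigr)=2\sum_ik_i\bar\vv_i\,\chi(\y-\bar\x_i),
\]
so $\int\|\Div\sigma\|\lesssim F_t$. Let $M_i=\sum_{j\in\N_i}\bar\e_{ij}\bar\e_{ij}^{\,T}$. The matrix $\sigma(\y)$ dominates the sum of the $M_i$ with $\|\y-\bar\x_i\|\le1$. The determinant is superadditive on positive semidefinite matrices, so $\pi\sum_i\det M_i\le\int\det\sigma\lesssim F_t^2$. Finally, by the Cauchy-Binet formula, $\beta_i$ is the sum of $2\det M_i$ over all coordinate planes.
\end{proof}

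Consider a run of non-merging steps, during which the clusters are fixed sets of agents. Let $C$ be a cluster of weight $m$ at position $\z=\z(t)$. We say that $C$ is {\em hooked} if another cluster is within distance $1/100$ of it, and {\em loose} if all other clusters are at distance at least $1/10$. Let $K_t^C$, $B_t^C$ and $Z_t^C$ be the sums of $\kappa_i$, $\beta_i$ and $u_i-w_i$, respectively, over the agents within distance $5$ of $\z(t)$.

The {\em score} of a pair $\{i,j\}$ of agents from different clusters is
\[
\min\bigl\{1-\|\x_i-\x_j\|,\ 3-\|\x_i-\z\|,\ 3-\|\x_j-\z\|\bigr\}.
\]
The {\em crowding} $q_t^C$ is the largest total score of a family of at most $m$ disjoint such pairs. The empty family is allowed, so we may always take an optimal family with positive scores. By Proposition~\ref{prop:taut}(a), at every non-merging step,
\begin{equation}\label{eq:crowd}
q_t^C\lesssim F_t .
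\end{equation}

The next lemma says that $C$ can change between hooked and loose in only three ways. Either one step dissipates a lot near $C$, or a lot of weight moves while there is much bending, or a lot of weight moves while there is much crowding.

\begin{lemma}\label{lem:switch}
There is a constant $\theta\in(0,1/2)$, depending only on $d$, such that the following holds when $m$ is large in terms of $d$. Suppose that the steps in $[t_0,t_1)$ are non-merging, that $q_{t_0}^C<\theta m/2$, and that $C$ is hooked at one time in $[t_0,t_1]$ and loose at another. Then
\begin{equation}\label{eq:switch}
m^2\lesssim\sum_{\substack{t_0\le t<t_1\\ q_t^C\le\theta m}}
\Bigl(mK_t^C+\sqrt{K_t^CB_t^C}+\mathbf 1\{q_t^C\ge\theta m/2\}\sqrt{K_t^CZ_t^C}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $\eps>0$ be small in terms of $d$, and put $\theta=\eps^3$. In this proof, the constants in $O(\cdot)$ do not depend on $\eps$, while those in $\lesssim$ may. Write $q_t=q_t^C$.

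Let $f_t$ be the sum of $\|\vv_i\|$ over the agents within distance $5$ of $\z(t)$. The sum of $1/k_i$ over a cell is at most $1$, so Cauchy-Schwarz gives
\begin{equation}\label{eq:flow}
f_t\lesssim\sqrt{K_t^C}.
\end{equation}
A pair with positive score at time $t$ or $t+1$ lies within distance $5$ of $\z(t)$ at time $t$. Its score changes by at most $\|\vv_i\|+\|\vv_j\|+\|\z'-\z\|$. Since $m\|\z'-\z\|\le f_t$, it follows that $|q_{t+1}-q_t|\le2f_t$.

If $K_t^C\ge\eps^4m$ at some step in the sum \eqref{eq:switch}, we are done. Using \eqref{eq:flow} and the fact that $m$ is large, we may therefore assume that
\begin{equation}\label{eq:nojump}
K_t^C<\eps^4m\quad\text{and}\quad f_t\le\theta m/8\qquad\text{whenever }q_t\le\theta m .
\end{equation}

\paragraph{Case 1.} $q_t>\theta m$ at some time in $[t_0,t_1]$. Let $t''$ be the first such time, and let $t'$ be the last earlier time with $q_{t'}<\theta m/2$. Then $q_{t'+1}<3\theta m/4$, so $\sum_{t'<t<t''}f_t\ge\theta m/8$. All these steps have $\theta m/2\le q_t\le\theta m$. By \eqref{eq:flow}, it suffices to show that $Z_t^C\gtrsim m^2$ at each of them.

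Scores are at most $1$, so an optimal family has at least $\theta m/4$ pairs of score at least $\theta/4$. By pigeonhole, we can find $h\gtrsim m$ of these, $\{i_1,j_1\},\dots,\{i_h,j_h\}$, such that $j_1,\dots,j_h$ lie in a set of diameter $\theta/8$. Then $\|\x_{i_\alpha}-\x_{j_{\alpha'}}\|\le1-\theta/8$ for all $\alpha,\alpha'$. A cluster containing $h_1$ of the $i_\alpha$ and $h_2$ of the $j_\alpha$ has $h_1+h_2\le h$, and hence $h_1h_2\le h(h_1+h_2)/4$. Summing over clusters, at most $h^2/2$ of the pairs $(i_\alpha,j_{\alpha'})$ lie inside a cluster. Each of the others contributes at least $\theta/8$ to $Z_t^C$.

\paragraph{Case 2.} $q_t\le\theta m$ throughout $[t_0,t_1]$. Call a cluster {\em big} if its weight is at least $\eps m$, and {\em small} otherwise. At every time, the clusters within distance $2$ of $\z$ have two properties.
\begin{itemize}
\item[(i)] Any two big ones are more than $1-\eps$ apart. Otherwise $q_t\ge\eps^2m$.
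\item[(ii)] The small ones have total weight $O(\eps m)$. To see this, take in each cell a maximal family of disjoint pairs of agents from different small clusters. All scores are at least $1/2$, so there are at most $2\theta m$ pairs. The unpaired agents belong to one small cluster.
\end{itemize}

Take an agent $j\notin C$ within distance $1/100$ of $C$ at a time when $C$ is hooked, and let $r=\|\x_j-\z\|$. There are times $t'<t''$ in $[t_0,t_1]$ with $r\le1/100$ at one of them, $r\ge1/10$ at the other, and $1/100<r<1/10$ strictly between them. Agent $j$ is a neighbor of $C$ at time $t'$, since otherwise $\kappa_i\ge1$ at step $t'$ for all $i\in C$, contrary to \eqref{eq:nojump}. So $k_j\ge m$ at every step in $[t',t'')$. From now on we consider only these steps.

By \eqref{eq:nojump}, both $j$ and $C$ move by at most $\eps^2$ per step. Hence $0.009\le r\le0.11$ throughout, and the values of $r$ at the first and last steps are, in some order, $1/100+O(\eps)$ and $1/10+O(\eps)$. Since $\x_j'$ is the centroid of $\N_j$, property (ii) also gives:
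\begin{itemize}
\item[(iii)] $\x_j$ is within $O(\eps)$ of the weighted centroid of the big clusters in $\N_j$.
\end{itemize}

Call a step {\em straight} if $\beta_j<\eps^3m^2$, and {\em bent} otherwise. Suppose that the sum of $f_t$ over the bent steps exceeds $\eps^2m$. Then \eqref{eq:switch} follows from \eqref{eq:flow}, because $m\lesssim\sqrt{B_t^C}$ at those steps. So assume that this sum is at most $\eps^2m$. We derive a contradiction.

First consider a straight step, and let $\nu=(\x_j-\z)/r$. Let $\y$ be the position of a big cluster in $\N_j$ other than $C$, and let $\delta$ be its distance from the line $\z+\R\nu$. Then $\eps m^2r^2\delta^2\le\beta_j$, so $\delta=O(\eps)$. The coordinate $\lambda=(\y-\z)\cdot\nu$ satisfies $|\lambda|\ge1-O(\eps)$ by (i), and also $|\lambda-r|\le1$. As $r\ge0.009$, this forces $1-O(\eps)\le\lambda\le1.11$. In particular,
\begin{equation}\label{eq:partner}
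\|\y-\z-\nu\|\le1/8 .
\end{equation}
By (i) there is at most one such cluster, and by (iii) there is at least one. Call it the {\em partner} at this step. If it has weight $m^*$ and $\gamma=m^*/(m+m^*)$, then (iii) gives $r=\gamma\lambda+O(\eps)$. Thus
\begin{equation}\label{eq:band}
0.9\,\gamma\le r\le1.2\,\gamma .
\end{equation}

Next let $p<p'$ be steps with no straight step strictly between them. Then $\sum_{p\le t<p'}f_t\le2\eps^2m$, so $C$ travels at most $2\eps^2$ during $[p,p']$. Consider a big cluster that lies in $\N_j$ at some time in $[p,p']$, and so is within $1.11$ of $\z$ at that time. Every step that it begins or ends within distance $2$ of $\z$ is counted in $f_t$, and these steps move it by at most $2\eps$ in total. It therefore stays within distance $2$ of $\z$ throughout $[p,p']$ and travels at most $2\eps$. By (i), there are $O(1)$ such clusters.

By (iii), during $[p,p']$ the point $\x_j$ stays in a union of $O(1)$ balls of radius $O(\eps)$. Their centers are the centroids, at time $p$, of the nonempty sets of these clusters. Since $\x_j$ moves by at most $\eps^2$ per step, it is displaced by only $O(\eps)$. Hence $r$ and $\z+\nu$ change by $O(\eps)$ from $p$ to $p'$. If $p$ and $p'$ are both straight, then \eqref{eq:partner} and (i) show that they have the same partner.

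It follows that straight steps exist, that all of them have the same partner, and that the values of $r$ at the first and last of them are, in some order, $1/100+O(\eps)$ and $1/10+O(\eps)$. This contradicts \eqref{eq:band}.
\end{proof}

\subsection{Calm intervals}

Put $b=n^{5/7}$. An interval $I$ of steps is {\em calm} if each of its steps is non-merging and has an active agent, and
\begin{equation}\label{eq:calm}
\sum_{t\in I}(H_{t+1}-H_t)\le b,\qquad
\sum_{t\in I}S_t\le n^2b,\qquad
\sum_{t\in I}(G_t^1+G_t^b)\le n^3b .
\end{equation}
Propositions~\ref{prop:energy} and \ref{prop:taut}(b) then give
\begin{equation}\label{eq:calm2}
\sum_{t\in I}K_t\lesssim b,\qquad\sum_{t\in I}V_t\lesssim n^3b .
\end{equation}
We will show that a calm interval has $O(b^3)$ steps. The first lemma lets us pass to a subsystem of small diameter.

\begin{lemma}\label{lem:confine}
Let $I$ be a calm interval whose first step $t_0$ has $S_{t_0}\le b$. There is a set $\Gamma$ of agents such that, at every step of $I$, the set $\Gamma$ has no neighbor outside itself, contains an active agent, and has diameter $O(b)$.
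\end{lemma}
\begin{proof}
For a compact convex set $X$, let $\omega(X)=\mathbb E\max_{\x\in X}\xi\cdot\x$, where $\xi$ is a uniformly random unit vector. This is half the mean width of $X$. It is monotone, translation invariant and additive under Minkowski sums, and $\diam X\lesssim\omega(X)\le\diam X$. If $\x\in X$ and $\y\in Y$, then $X\cup Y\subseteq(X-\x)+(Y-\y)+[\x,\y]$. Hence
\begin{equation}\label{eq:union}
\omega(\mathrm{conv}(X\cup Y))\le\omega(X)+\omega(Y)+1\quad\text{if $X$ and $Y$ are within distance $2$.}
\end{equation}

We go through the times $t\in I$ and maintain disjoint {\em groups}, each a union of clusters. Once time $t$ has been processed, any two distinct clusters that were neighbors during $[t_0,t]$ will lie in a common group. Let $X_\Gamma$ be the convex hull of the positions at time $t_0$ of the group $\Gamma$. Up to time $t+1$, the members of $\Gamma$ then stay in $X_\Gamma$, and ungrouped clusters do not move. The {\em cost} of the grouping is $\sum_\Gamma(\omega(X_\Gamma)+1)$. By \eqref{eq:union}, uniting two groups whose hulls are within distance $2$ does not raise the cost.

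At time $t_0$, the groups are the connected components that contain an active agent. Each contains a taut agent, and its diameter is at most one more than its number of taut agents. So the initial cost is $O(S_{t_0})$.

At a later time $t$, first unite any groups that contain neighboring agents. Then treat the ungrouped active clusters one at a time. Suppose such a cluster $C$ has weight $m$, position $\z$, and $h$ outside neighbors. These neighbors were already grouped before time $t$, since clusters that were ungrouped have not moved. Unite their groups, and then add $C$. Only the addition can raise the cost, and it does so by at most $\mathbb E\,g(\xi)$, where
\[
g(\xi)=\max\Bigl\{0,\ \min_j\xi\cdot(\z-\x_j)\Bigr\}\le1
\]
and $j$ ranges over the outside neighbors.

If one of them is within distance $1/2$ of $\z$, then $\kappa_i\ge1$ at step $t-1$ for all $i\in C$. Otherwise, let $\eta$ be the distance from $\z$ to their centroid, so that $g\le\eta$. If $g(\xi)>0$, then at least half of the numbers $\xi\cdot(\z-\x_j)$ lie in $(0,2\eta]$. Each does so with probability $O(\eta)$, so Markov's inequality gives $\Pr[g>0]\lesssim\eta$. Therefore
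\[
\mathbb E\,g\lesssim\eta^2\le\frac{2mh^2\eta^2}{m+h}=2\sum_{i\in C}k_i\|\vv_i\|^2 .
\]
Altogether, the cost rises by $O(K_{t-1}+K_t)$ at time $t$, and so the final cost is $O(b)$.

Let $\Gamma$ be the final group of an agent that is active at the last step of $I$. It evolves on its own during $I$. Had it contained no active agent at some step, it would have contained none at the later ones.
\end{proof}

The interval $I$ is also calm for $\Gamma$ viewed as a system by itself, because deleting the other agents does not increase any summand in \eqref{eq:calm}. For the first sum, this uses Proposition~\ref{prop:energy} for the deleted agents. We keep $n$ as an upper bound on the number of agents.

For the next three lemmas, fix a calm interval $I$ of $\tau$ steps during which the whole system has diameter $O(b)$. Assume that $\tau\ge\Lambda b^3$, where $\Lambda\ge1$ is a large constant. No implied constant will depend on $\Lambda$.

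Call a step of $I$ {\em slow} if $K_t\le cb/\tau$ and $V_t\le cn^3b/\tau$. By \eqref{eq:calm2}, we can fix the constant $c$ so that at least half of the steps are slow. At a slow step $nK_t=O(n^{-3/7})$, so parts (b) and (d) of Proposition~\ref{prop:taut} give $1\lesssim F_t\lesssim\sqrt{V_tK_t}$. In particular $V_t\gtrsim\Lambda b^2$. If $\Lambda$ is large enough, every slow step thus satisfies
\begin{equation}\label{eq:slow}
8b^2\le V_t\lesssim n^{11/7},\qquad 1\lesssim F_t\lesssim\sqrt{V_t}/b\lesssim n^{1/14}.
\end{equation}
Let $W=\max_{t\in I}H_t$ and $\Sigma=\sum_{t\in I}S_t$. Since $H_t\ge V_t$, we have $W\ge8b^2$, and so $H_t\ge W-b\ge W/2$ on $I$. The diameter is $O(b)$, so \eqref{eq:J} gives $G_t^b\gtrsim WS_t/b$. Hence
\begin{equation}\label{eq:WS}
W\Sigma\lesssim n^3b^2 .
\end{equation}

Call a cluster {\em heavy} if its weight is at least $b^2/n=n^{3/7}$. The other clusters have total inertia at most $b^2$. At a slow step, a heavy cluster is hooked if it is active, by Proposition~\ref{prop:taut}(e) and \eqref{eq:slow}. It is loose if it is not active.

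We cover the slow steps by disjoint {\em epochs}. An epoch starts at the first slow step $t_0$ not yet covered, and its {\em size} is $U=V_{t_0}$. A heavy cluster that is hooked at time $t_0$ has {\em switched} once it has been loose. One that is loose at time $t_0$ has switched once it has been hooked. The epoch consists of the steps in $[t_0,t_1)$, where $t_1$ is the first time at which the switched clusters have total inertia at least $U/4$. Such an epoch is {\em complete}. If $I$ ends before this happens, the epoch ends with $I$. Only the last epoch can be incomplete.

The next lemma expresses the fact that one set of heavy clusters cannot be towed for long.

\begin{lemma}\label{lem:length}
Let $E$ be an epoch of size $U$. For every $a\ge1$,
\[
|E|\lesssim aU+\sum_{t\in E}\Bigl(\frac{S_t}a+b\sqrt{K_t}+\sqrt{nF_tK_t}\Bigr).
\]
Moreover, $F_t\lesssim\sqrt{UK_t}+nK_t$ for all $t\in E$.
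\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of heavy clusters that are hooked at some step of $E$. Their total inertia is at most $5U/4$. At each step of $E$, the heavy clusters that were hooked at the start and have not switched are active. Their inertia is at least $U-b^2-U/4\ge U/2$.

Put $\mu_i=w_i$ for agents in clusters of $\mathcal C$, and $\mu_i=0$ for all others. These numbers are constant during $E$. Let $R_t=\sum_i(k_i-\mu_i)\|\vv_i\|$. By Proposition~\ref{prop:taut}(e), an active cluster outside $\mathcal C$ either is not heavy or has weight $O(F_t)$. With part (c), this gives $\sum_{i\text{ active}}(k_i-\mu_i)\lesssim b^2+nF_t$. By Cauchy-Schwarz,
\[
R_t\lesssim b\sqrt{K_t}+\sqrt{nF_tK_t}\qquad\text{and}\qquad F_t\lesssim\sqrt{UK_t}+R_t .
\]
As $b^2\le U$, the second claim follows.

For the first, let $g=\psi_1-\psi_a$. This function is even and $2$-Lipschitz, and $|g|\le a$. Set
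\[
\Phi_t=\sum_{i,l}\mu_i\mu_l\,g(\x_i-\x_l),\qquad
T(\p)=\sum_i\mu_i\bigl(g(\x_i-\p)-g(\x_i'-\p)\bigr).
\]
Then $|\Phi_t|\lesssim aU^2$ and $\Phi_t-\Phi_{t+1}=\sum_l\mu_l\bigl(T(\x_l)+T(\x_l')\bigr)$. Replacing $\mu_i$ by $k_i$ changes $T(\p)$ by at most $2R_t$, so \eqref{eq:J} gives $T(\p)\ge J_t^1(\p)-S_t/a-2R_t$. Now $J_t^1\ge0$ everywhere, and $J_t^1(\x_l)\gtrsim1$ when $l$ is active. Therefore
\[
U\lesssim\Phi_t-\Phi_{t+1}+5U\,(S_t/a+R_t).
\]
Sum over $t\in E$ and divide by $U$.
\end{proof}

On the other hand, completing an epoch dissipates energy.

\begin{lemma}\label{lem:cost}
If $E$ is a complete epoch of size $U$, then $U\lesssim\bigl(\sqrt W+n^{11/14}\bigr)\sum_{t\in E}K_t$.
\end{lemma}
\begin{proof}
Let $E=[t_0,t_1)$. Consider the clusters that have switched by time $t_1$ and have weight at least $U/(8n)$. Their total inertia is at least $U/8$. They are heavy, and $q_{t_0}^C\lesssim n^{1/14}$ by \eqref{eq:crowd} and \eqref{eq:slow}, so Lemma~\ref{lem:switch} applies to each. We add up the inequalities \eqref{eq:switch} and bound the contribution of a step $t$.

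The clusters that contribute at step $t$ are more than $1/2$ apart. Otherwise the lighter of two, of weight $m$, would have crowding at least $m/2>\theta m$. So each agent is within distance $5$ of $O(1)$ of them. Every weight is at most $\sqrt W$, so the first terms of \eqref{eq:switch} add up to $O(\sqrt W K_t)$. By Cauchy-Schwarz and Lemma~\ref{lem:bend}, the second terms add up to $O(F_t\sqrt{K_t})$. This is also $O(\sqrt WK_t)$, because $F_t^2\le K_t\sum_ik_i\lesssim WK_t$.

The third terms add up to $O(\sqrt{K_tZ_t})$, where $Z_t=H_t-\sum_iw_i$. The weights are constant on $I$, so Proposition~\ref{prop:taut}(c) and \eqref{eq:slow} give
\[
Z_t\le Z_{t_0}+b\lesssim nF_{t_0}\lesssim n\sqrt U/b .
\]
If some third term is nonzero, then $F_t\gtrsim U/n$ by \eqref{eq:crowd}. The second claim of Lemma~\ref{lem:length} then forces $K_t\gtrsim U/n^2$. In that case
\[
Z_t/K_t\lesssim n^3/(b\sqrt U)\le n^3/b^2=n^{11/7},
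\]
so $\sqrt{K_tZ_t}\lesssim n^{11/14}K_t$.
\end{proof}

Together, the last two lemmas bound the length of $I$.

\begin{lemma}\label{lem:calm}
If $\Lambda$ is a large enough constant, then $\tau\lesssim b^3$.
\end{lemma}
\begin{proof}
The last epoch has size $O(n^{11/7})$, and $bn^{11/14}\le n^{11/7}$. So by Lemma~\ref{lem:cost} and \eqref{eq:calm2}, the sizes of all the epochs add up to $O(n^{11/7}+b\sqrt W)$.

By Proposition~\ref{prop:taut}(d) and \eqref{eq:calm2}, $\sum_{t\in I}F_t\lesssim n^{3/2}b$. Hence
\[
\sum_{t\in I}\bigl(b\sqrt{K_t}+\sqrt{nF_tK_t}\bigr)\lesssim\sqrt{b^3\tau}+n^{5/4}b\lesssim\tau/\sqrt\Lambda .
\]
The epochs cover at least $\tau/2$ steps, so Lemma~\ref{lem:length} yields
\[
\tau\lesssim a\bigl(n^{11/7}+b\sqrt W\bigr)+\Sigma/a+\tau/\sqrt\Lambda .
\]
Let $a$ be a large constant times $\Sigma/\tau$. This is at least $1$, since $\Sigma\ge\tau/2$. For large $\Lambda$, the last two terms can be absorbed into the left side. Using $\Sigma\le n^2b$ and \eqref{eq:WS}, we obtain
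\[
\tau^2\lesssim n^{11/7}\Sigma+b\sqrt\Sigma\sqrt{W\Sigma}\lesssim n^{25/7}b+(nb)^{5/2}=2b^6 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $d$, the HK system with $n$ agents in $\R^d$ converges within $O(n^{24/7})$ steps.
\end{theorem}
\begin{proof}
If the initial values of some coordinate leave a gap longer than $1$, the agents on its two sides never interact. By splitting repeatedly, we may assume that there are at most $n$ agents and that their diameter is at most $n\sqrt d$. By Proposition~\ref{prop:energy} and Lemma~\ref{lem:budget}, the three sums in \eqref{eq:calm} have nonnegative terms, and over all time they are $O(n^2)$, $O(n^4)$ and $O(n^5)$.

Every calm interval has $O(b^3)$ steps. Indeed, suppose it has at least $2\tau$ steps, where $\tau\ge\Lambda b^3$. One of the first $\tau$ steps has $S_t\le n^2b/\tau\le b$. Apply Lemma~\ref{lem:confine} to the $\tau$ steps starting there, and then Lemma~\ref{lem:calm} to the resulting subsystem.

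Starting at time $0$, form a block from the longest calm interval that begins there, which may be empty, together with the following step. Repeat as long as some agent is active. Each block but the last contains a merging step or violates one of the inequalities \eqref{eq:calm}. So there are $O(n+n^2/b)$ blocks, each of $O(b^3)$ steps. The system therefore converges within $O(n^2b^2)=O(n^{24/7})$ steps.
\end{proof}

\section{Discussion}

For each fixed $d\ge2$, the worst-case convergence time lies between the $\Omega(n^3)$ of \cite{YG26} and $O(n^{24/7})$. Whether it is cubic remains open, already in the plane. By Theorem~\ref{thm:conn}, a supercubic example would have to be disconnected at almost all of its steps.

Our proof charges only energy for releasing a heavy cluster. The simplest way for a cluster to be released is to absorb the agent that tows it, and this can happen fewer than $n$ times. A proof that other kinds of release are rare would be a natural route to a smaller exponent.

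Finally, our constants depend on $d$ through several packing arguments, most seriously in Lemma~\ref{lem:switch}, whereas Martinsson's bound is uniform in $d$. We do not know whether the exponent $24/7$ holds when $d$ is allowed to grow with $n$.

\end{document}
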